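# An operator-norm averaging lemma and the limits of low-rank approximation for Vlasov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Error estimates for low-rank kinetic solvers do not say when the solution itself has low rank. This question has remained largely open for collisionless problems outside the linear regime. Under free streaming, arbitrarily fine filaments have bounded rank. We prove that this is impossible once the force field satisfies an explicit nondegeneracy condition. In every dimension, the part of a bounded solution above frequency $\Lambda$ has largest singular value $O(\Lambda^{-c})$, in mean square over time. No regularity of the solution is assumed, and any square-integrable source is allowed. The rank and the grid resolution needed for a given accuracy are therefore polynomially equivalent. In particular, the Sobolev energy bounds behind mesh-robust error analysis are necessary for algebraic decay of the singular values. For the nonlinear Vlasov–Poisson system, we show that the best approximation of fixed rank captures asymptotically none of a filamented perturbation. In one dimension and for analytic fields, the nondegeneracy condition says that the density, the current and the constant function are linearly independent.

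## 1. Introduction

A kinetic distribution $f(t,x,v)$ depends on up to six phase-space variables. Low-rank methods replace it by a sum of $r$ products $X_k(t,x)V_k(t,v)$. The factors are advanced by dynamical low-rank approximation [17] or by step-and-truncate schemes [21]. Both approaches are widely applied to the Vlasov–Poisson system [10, 14, 18]; see the review [9].

The classical error bounds involve a Lipschitz constant that grows under mesh refinement [16]. Hu and Yu [15] removed this dependence for implicit step-and-truncate schemes by confining the iterates to a ball of a one-sided Sobolev energy. Their estimates are expressed through truncation tolerances, and they do not discuss the rank needed to meet them. For other classes of equations, the computed ranks can be compared with the best approximation ranks of the exact solution [1, 8].

The usefulness of these results depends on whether the exact solution has low rank. Low-rank structure is known near collisional limits [9], for free streaming [10], and for linearized dynamics [11]. In the last two cases the velocity factors become arbitrarily oscillatory while the rank stays fixed. This suggests that low-rank methods might resolve filamentation at no cost in rank. Beyond these regimes, the review describes the mathematical question as elusive [9, Section 2].

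We show that fine scales force large rank whenever the force field is nondegenerate in the sense of Definition 2.1. Let $g$ be a bounded, compactly supported solution of a Vlasov equation with such a field and with a source in $L^2$. Let $Q_\Lambda g$ be its part above frequency $\Lambda$, and let $e_r$ be the best rank-$r$ error in $L^2$. Theorem 3.1 and Corollary 3.2 give

$$\int\|Q_\Lambda g\|_{\rm op}^2\,dt\le C\Lambda^{-c},\qquad \int\|Q_\Lambda g\|_{L^2}^2\,dt\le\int e_r(g)^2\,dt+Cr\Lambda^{-c}.$$

Thus a fixed Fourier grid of size polynomial in $r$ matches the best adaptive rank-$r$ approximation, up to any prescribed negative power of $r$. Classical averaging lemmas [6, 13] give regularity of $\int gV(v)\,dv$ for a fixed $V$. Our first inequality is uniform over all $V$ in the unit ball of $L^2$, even when $V$ is chosen anew at each time.

The proof has three parts:

1. The local frequency distribution of $g$ is transported, up to an integrable source.
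2. A large singular value forces part of this distribution onto spatial frequencies that depend only on $(t,x)$ and velocity frequencies that depend only on $(t,v)$.
3. Transport in a nondegenerate field cannot maintain this separation.

The estimate is stable under small rough perturbations of the field, so it applies to the nonlinear Vlasov–Poisson system. Theorem 8.1 yields a lower bound on the rank required by every low-rank method. It also yields a mesh-robust $L^2$ error bound that needs the residual to be small only in $H^{-1}$.

Several ideas come from earlier work. The first part is a quantitative form of the transport of microlocal and Wigner measures [12, 19], with a commutator of DiPerna–Lions type [7]. The third uses Serre's compensated integrability [22]. The principle that concentration forces transport directions into a hyperplane also appears in [2, 5]. The closest analytic results we know are the multilinear smoothing inequalities of Christ [3] and of Christ, Durcik and Roos [4]. In one dimension, with an analytic field and no source, the correlation of rank-one functions at two times is an integral of the type studied in [3]. Our condition is an analogue of the main hypothesis there, but we do not use those results.

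Section 2 introduces the nondegeneracy condition, and Section 3 states the main estimate. Sections 4–6 contain the three parts of the proof, which Section 7 combines. Section 8 treats the Vlasov–Poisson system, and Section 9 concludes.

## 2. Low-rank approximation and the filamentation difficulty

### 2.1. Rank and resolution

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $z=(x,v)\in\mathbb T^d\times\mathbb R^d$, with $d\ge1$. Norms without subscripts are $L^2$ norms in $z$. We regard $u(x,v)$ as an integral kernel with singular values $\sigma_1\ge\sigma_2\ge\cdots$, and set

$$\|u\|_{\rm op}=\sigma_1,\qquad e_r(u)=\min_{\operatorname{rank}Y\le r}\|u-Y\|=\Big(\sum_{k>r}\sigma_k^2\Big)^{1/2}.$$

With $D=-i\nabla$, let $P_\Lambda=\mathbf 1_{|D_x|\le\Lambda}\mathbf 1_{|D_v|\le\Lambda}$ and $Q_\Lambda=1-P_\Lambda$. Resolution always controls rank:

$$e_r(u)\le\|Q_\Lambda u\|\qquad\text{if }r\ge(2\Lambda+1)^d.\tag{2.1}$$

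If $Y$ has rank $r$, then $Q_\Lambda Y$ has rank at most $2r$. Hence $e_{2r}(Q_\Lambda u)\le e_r(u)$, and

$$\|Q_\Lambda u\|^2\le e_r(u)^2+2r\|Q_\Lambda u\|_{\rm op}^2.\tag{2.2}$$

A converse of (2.1) will therefore follow from a bound on $\|Q_\Lambda u\|_{\rm op}$.

### 2.2. Why filaments can have low rank in special fields

For a field $E(t,x)\in\mathbb R^d$, write

$$\mathcal L_E=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v,\qquad(\nabla E)_{kl}=\partial_{x_l}E_k.$$

Suppose that $S=S_1(t,x)+S_2(t,v)$ satisfies $\mathcal L_ES=0$. Then $\cos(\Lambda S)$ solves the Vlasov equation and has rank at most two for every $\Lambda$. Examples are $S=v_1$ when $E=0$, and $S=|v|^2/2+\Phi(x)$ when $E=-\nabla\Phi$ is stationary. No converse of (2.1) holds for these fields.

When $\nabla E$ is invertible, differentiation of $\mathcal L_ES=0$ leads to $\nabla S_2=\alpha+Bv$ and

$$B\nabla E=\nabla E^\top B,\qquad B\,\partial_tE-\nabla E^\top\alpha=\gamma,$$

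where $B,\alpha,\gamma$ depend only on $t$. This motivates the following definition.

### 2.3. Nondegenerate fields

Let $I$ be a bounded open interval. For $\bar E\in C^2(\bar I\times\mathbb T^d;\mathbb R^d)$, define three linear maps depending on $(t,x)$:

$$\begin{aligned}
N_1p&=p\det\nabla\bar E,&&p\in\mathbb R,\\
N_2p&=p_0+p'\cdot\bar E,&&p=(p_0,p')\in\mathbb R\times\mathbb R^d,\\
N_3p&=\big(B\nabla\bar E-\nabla\bar E^\top B,\ B\,\partial_t\bar E-\nabla\bar E^\top\alpha-\gamma\big),\quad&&p=(B,\alpha,\gamma)\in\mathbb R^{d\times d}\times\mathbb R^d\times\mathbb R^d.
\end{aligned}$$

**Definition 2.1.** The field $\bar E$ is *nondegenerate on $I$*, with constants $M\ge1$ and $a\in(0,1]$, if $\|\bar E\|_{C^2}\le M$ and

$$|\{x:|N_i(t,x)p|\le\lambda\}|\le M\lambda^a\qquad(t\in I,\ |p|=1,\ \lambda>0,\ i=1,2,3).\tag{2.3}$$

By homogeneity,

$$|N_i(t,\cdot)p|\le\lambda\ \text{ on a set of measure }n\quad\Longrightarrow\quad|p|\le(M/n)^{1/a}\lambda.\tag{2.4}$$

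Affine functions $p_0+p'\cdot v$ on a bounded velocity set satisfy the same two statements, with another constant.

**Lemma 2.2 (A criterion at one time).** *Let $\bar E$ be smooth, with $\bar E(t_0,\cdot)$ and $\partial_t\bar E(t_0,\cdot)$ real analytic. Suppose that $\det\nabla\bar E(t_0,\cdot)\not\equiv0$, and that $N_3(t_0,\cdot)p\equiv0$ only for $p=0$. Then $\bar E$ is nondegenerate on an interval containing $t_0$.*

*Proof.* The determinant condition also excludes $N_2(t_0,\cdot)p\equiv0$ for $p\ne0$. Fix $i$, a point $x_0$ and a unit vector $p$. By analyticity, some component of $N_i(t_0,\cdot)p$ has a nonzero directional derivative of some order $k\ge0$ at $x_0$. This derivative is bounded away from zero near $(t_0,x_0,p)$. For $k\ge1$, apply the van der Corput bound $|\{|u|\le\lambda\}|\le C_k\lambda^{1/k}$, valid when $|u^{(k)}|\ge1$ on an interval. For $k=0$ the small sublevel sets are locally empty. Compactness gives (2.3). ∎

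Consider a one-dimensional Vlasov–Poisson solution with density $\rho$ and current $j$. Up to signs and additive constants, $\partial_x\bar E=\rho$ and $\partial_t\bar E=j$. The criterion thus says exactly that **$1$, $\rho(t_0,\cdot)$ and $j(t_0,\cdot)$ are linearly independent**.

In any dimension the criterion holds, for example, when $\bar E(t_0)$ and $\partial_t\bar E(t_0)$ are nonzero multiples of

$$\nabla\Big(\sum_k\cos x_k+\sum_{k<l}\cos(x_k+x_l)\Big)\qquad\text{and}\qquad\nabla\cos2x_1.$$

Indeed, $\nabla\bar E(t_0,0)$ is definite, and only scalar matrices commute with all $\nabla\bar E(t_0,x)$. Comparing Fourier modes then gives $B=0$ and $\alpha=\gamma=0$.

## 3. Rank controls resolution in a nondegenerate field

**Theorem 3.1 (Operator-norm averaging).** *Let $\bar E$ be nondegenerate on $I$ with constants $M,a$. Let $g$ have compact support in $I\times\mathbb T^d\times\{|v|\le M\}$, and let $E$ be a field such that*

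$$\|g\|_{L^\infty}+\|\mathcal L_Eg\|_{L^2}+\|E\|_{L^\infty}+\|\partial_tE\|_{L^1}\le M.$$

*Set $\kappa=\|E-\bar E\|_{L^2(I;W^{1,4}(\mathbb T^d))}$. Then, for all $\Lambda\ge1$,*

$$\int_I\|Q_\Lambda g(t)\|_{\rm op}^2\,dt\le C(\Lambda^{-1}+\kappa)^c.\tag{3.1}$$

*Here $c>0$ depends only on $d,a$, and $C$ depends only on $d,a,M,|I|$.*

The support condition can be arranged by smooth cutoffs in $t$ and $v$, which only add bounded sources. The constants do not depend on the position of $I$ on the time axis or on the earlier history of $g$.

For the consequences, introduce the energy

$$\mathcal E_s(u)=\|u\|^2+\||D_x|^su\|^2+\||D_v|^su\|^2,$$

which is one-sided in the sense of [15].

**Corollary 3.2 (Necessity of energy localization).** *Under the hypotheses of Theorem 3.1, for all $r,\Lambda\ge1$,*

$$\int_I\|Q_\Lambda g\|^2\,dt\le\int_Ie_r(g)^2\,dt+Cr(\Lambda^{-1}+\kappa)^c.\tag{3.2}$$

*If $E=\bar E$, the following also hold.*

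*(i) If $\int_Ie_r(g)^2dt\le Ar^{-b}$ for all $r\ge1$, then $\int_I\mathcal E_s(g)\,dt\le C_{s,b}(1+A)$ for $0<2s<bc/(1+b)$.*

*(ii) If $g(t)$ has rank at most $r$ for almost every $t$, then $\int_I\mathcal E_s(g)\,dt\le C_s\,r$ for $0<2s<c$.*

*Proof.* Inequality (3.2) follows from (2.2) and (3.1). In (i), choose $r=\lceil\Lambda^{c/(1+b)}\rceil$. In both cases, multiply (3.2) by $\Lambda^{2s}$ and sum over dyadic $\Lambda$. ∎

Conversely, (2.1) gives $e_r(u)^2\le Cr^{-2s/d}\mathcal E_s(u)$. In a nondegenerate field, algebraic decay of the best rank-$r$ errors is thus equivalent to a Sobolev energy bound, in mean over time and up to the exponent. Statement (ii) is an inverse inequality in which the rank replaces the inverse mesh size.

## 4. Local frequencies are transported

Sections 4–7 prove Theorem 3.1. We write $X\lesssim Y$ for an inequality with a constant depending on $d,a,M,|I|$. Exponents denoted by $C$ or $c$ depend only on $d,a$ and may change from line to line.

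Let $h_0$ be the power of two in $[1/\Lambda,2/\Lambda)$, and set

$$\varepsilon=h_0+\kappa,\qquad K=\varepsilon^{-\sigma}.$$

We choose $\sigma=\sigma(d,a)\in(0,1)$ so small that each of the finitely many quantities $K^C\varepsilon^c$ below is at most $K^{-4}$. We may assume $K\ge16$, since otherwise (3.1) is trivial. In particular, $\kappa\le1/K$. It suffices to bound the left side of (3.1) by a constant times $K^{-c}$.

### 4.1. The lifted equation

Choose $\psi\in C_c^\infty(\mathbb R^{2d})$, supported in $1/2\le|\omega|\le2$, with $\sum_{h\in2^{\mathbb Z}}\psi(h\omega)=1$ for $\omega\ne0$. Set $g_h=\psi(hD)g$. From now on, $h$ ranges over the powers of two not exceeding $h_0$.

The Littlewood–Paley inequality in $L^4$, together with the bound $|g_h|\lesssim h\langle v\rangle^{-2d}$ for $|v|\ge M+1$, gives

$$\Big\|\int\sum_h|g_h(t,x,v)|^2\,dv\Big\|_{L^2_x}\lesssim1.\tag{4.1}$$

Choose a real $\varphi\in C_c^\infty(\mathbb R^d)$, supported in the unit ball, with $\int\varphi^2=1$. Put

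$$\varphi_\xi=K^{d/2}\varphi(K(\cdot-\xi)),\qquad\varphi_\zeta=\varphi_\xi\otimes\varphi_\eta,\qquad\zeta=(\xi,\eta).$$

Let $0\le\chi(v)\le1$ be smooth, equal to one for $|v|\le M+1$ and zero for $|v|\ge M+2$. Define

$$u_{h,\zeta}=\varphi_\zeta(hD)g_h,\qquad W_h(t,z,\zeta)=\chi(v)u_{h,\zeta}(t,z),\qquad\mu_h=|W_h|^2.$$

The density $\mu_h$ describes the local frequencies of $g_h$. It is supported in $1/4\le|\zeta|\le3$. We also regard it as a measure in $(t,z,\zeta)$. The lifted transport operator is

$$H=\mathcal L_E-(\nabla\bar E^\top\eta)\cdot\nabla_\xi-\xi\cdot\nabla_\eta.$$

Each coefficient is independent of the variable it differentiates, so $H$ is also in divergence form.

**Lemma 4.1.** *The following estimates hold.*

*(a) For all $h,\zeta$,*

$$|u_{h,\zeta}|+h|\nabla_zu_{h,\zeta}|\lesssim K^C\langle v\rangle^{-2d},\quad\|(1-\chi)u_{h,\zeta}(t)\|\lesssim K^Ch,\quad\|\mathcal L_Eu_{h,\zeta}\|_{L^2}\lesssim K^C.$$

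*(b) We have $\int\mu_h\,d\zeta\lesssim1$, and $\sum_h\int_{\{x\in S\}}\mu_h\,dz\,d\zeta\lesssim|S|^{1/2}$ for every measurable $S\subset\mathbb T^d$.*

*(c) We have $\sum_h\|H\mu_h\|_{L^1}\lesssim1$ and $\sum_h\operatorname{ess\,sup}_t\|g_h(t)\|^2\lesssim1$.*

*Proof.* Let $m_\zeta=\varphi_\zeta\psi$. The kernel of $m_\zeta(hD)$ is $k_h=h^{-2d}k(\cdot/h)$, where each Schwartz seminorm of $k$ is bounded by a power of $K$. This gives the first two bounds in (a).

By Plancherel's theorem in $\zeta$, the function $\int|u_{h,\zeta}|^2d\zeta$ is the convolution of $|g_h|^2$ with a fixed Schwartz probability density, dilated to scale $Kh$. Since $|g_h|\lesssim1$, the first bound in (b) follows. The sum in (b) is $\lesssim\int(\mathcal M\mathbf 1_S)\sum_h|g_h|^2dz$, where $\mathcal M$ is the maximal function in $x$. The Cauchy–Schwarz inequality and (4.1) complete (b).

For a divergence-free field $b$,

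$$[b\cdot\nabla_z,m_\zeta(hD)]g(z)=\int\big(b(z)-b(z-z')\big)\cdot\nabla k_h(z')\,g(z-z')\,dz'.\tag{4.2}$$

Take $b=(v,\bar E)$, with Jacobian $\mathcal J(t,x)$. Then $\mathcal J$ has trace zero and $\mathcal J^\top\zeta=(\nabla\bar E^\top\eta,\xi)$. By Taylor's formula, (4.2) equals $-\big((\mathcal J^\top\omega)\cdot\nabla m_\zeta\big)(hD)g$, up to an $L^2$ error $\lesssim K^Ch$. Here the entries of $\mathcal J$ stand to the left of the multipliers. Appendix A treats $b=(0,E-\bar E)$. Together these give

$$\mathcal L_Eu_{h,\zeta}=m_\zeta(hD)\mathcal L_Eg-\big((\mathcal J^\top\omega)\cdot\nabla m_\zeta\big)(hD)g+r_{h,\zeta},\qquad\sum_h\|r_{h,\zeta}\|_{L^2}^2\lesssim K^C\varepsilon^2.$$

This proves the last bound in (a).

Since $\nabla_\zeta\varphi_\zeta=-\nabla_\omega\varphi_\zeta$, passing from $\mathcal L_E$ to $H$ changes the middle symbol to

$$-\psi\,\mathcal J^\top(\omega-\zeta)\cdot\nabla_\omega\varphi_\zeta-\varphi_\zeta\,(\mathcal J^\top\omega)\cdot\nabla\psi.$$

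The factor $\omega-\zeta$ cancels the factor $K$ from differentiation. Hence the coefficient of each entry of $\mathcal J$ has $L^2(d\zeta)$ norm $\lesssim\mathbf 1_{1/2\le|\omega|\le2}$. The cutoff $\chi$ adds only the term $(E\cdot\nabla\chi)u_{h,\zeta}$. Plancherel's theorem now yields

$$\sum_h\big(\|W_h\|_{L^2}^2+\|HW_h\|_{L^2}^2\big)\lesssim1.$$

As $H\mu_h=2\operatorname{Re}(\overline{W_h}HW_h)$, the first bound in (c) follows. Finally, $\int\mu_h(t)\,dz\,d\zeta\le\|H\mu_h\|_{L^1}$ and $\|g_h(t)\|^2\lesssim\int\mu_h(t)\,dz\,d\zeta+K^Ch^2$. Summation gives the second bound. ∎

### 4.2. Spatial and velocity frequencies are comparable

**Lemma 4.2.** *For $\mu=\sum_h\mu_h$ and $\lambda>0$,*

$$\mu\{|\eta|\le\lambda\}\lesssim\lambda,\qquad\mu\{|\xi|\le\lambda\}\lesssim\lambda^{a/8}.$$

*Proof.* We may assume $\lambda\le1/8$. Let $q$ be a component of $\zeta$. Then $Hq$ and $H^2q$ are bounded on the support of $\mu$. Testing Lemma 4.1(c) with $(Hq)\arctan(q/\lambda)$ gives

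$$\int_{\{|q|\le\lambda\}}(Hq)^2\,d\mu\lesssim\lambda.$$

On $\{|\eta|\le\lambda\}$ we have $|H\eta|=|\xi|\ge1/8$, which proves the first bound. On $\{|\xi|\le\lambda\}$ we have $|H\xi|=|\nabla\bar E^\top\eta|\gtrsim|\det\nabla\bar E|$. The part where $|\det\nabla\bar E|>\lambda^{1/4}$ thus has mass $\lesssim\lambda^{1/2}$. The rest has mass $\lesssim\lambda^{a/8}$, by (2.3) and Lemma 4.1(b). ∎

## 5. A large singular value selects few local frequencies

Fix $h$, and regard $W=W_h$ as a kernel in the variables $(x,\xi)$ and $(v,\eta)$. Its local Gram kernels are

$$\begin{aligned}
G_{t,x}(\xi,\xi')&=\iint W(t,z,\xi,\eta)\overline{W(t,z,\xi',\eta)}\,dv\,d\eta,\\
G'_{t,v}(\eta,\eta')&=\iint W(t,z,\xi,\eta)\overline{W(t,z,\xi,\eta')}\,dx\,d\xi.
\end{aligned}$$

Phase mixing makes both of them nearly diagonal.

**Lemma 5.1.** *With $L^2$ norms taken in all variables,*

$$\|G\,\mathbf 1_{|\xi-\xi'|\ge3/K}\|_{L^2}+\|G'\,\mathbf 1_{|\eta-\eta'|\ge3/K}\|_{L^2}\lesssim K^{-2}.$$

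*Proof.* Fix the three frequency parameters, which range over a bounded set. We treat the two cases together, with the following notation:

| | $u$ | $y$ | $y'$ | $b(t,y')$ | $F$ |
|---|---|---|---|---|---|
| for $G$ | $\chi^2u_{h,(\xi,\eta)}\overline{u_{h,(\xi',\eta)}}$ | $x$ | $v$ | $v$ | $Eu$ |
| for $G'$ | $u_{h,(\xi,\eta)}\overline{u_{h,(\xi,\eta')}}$ | $v$ | $x$ | $\bar E$ | $vu$ |

In both cases $y'$ ranges over a bounded set. Lemma 4.1(a) gives

$$\partial_tu+b\cdot\nabla_yu+\nabla_{y'}\cdot F=R,\qquad\|u\|_{L^2}+\|F\|_{L^2}\lesssim K^C,\qquad h\|R\|_{L^2}\lesssim K^C\varepsilon.$$

In the second case, $R$ includes the term $-(E-\bar E)\cdot\nabla_vu$. It suffices to prove $\|\int u\,dy'\|_{L^2}^2\lesssim K^C\varepsilon^{a/6}$.

Take the Fourier transform in $y$, with frequency $k/h$. The support of $\hat u$ lies in $1/K\le|k|\le4$. Let the subscripts $1,2$ denote evaluation at two points $y_1',y_2'$. Put

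$$U=\hat u_1\overline{\hat u_2},\qquad\Omega=k\cdot(b_1-b_2),\qquad Z=\hat R-\nabla_{y'}\cdot\hat F.$$

Then

$$\partial_tU+\frac ih\Omega U=Z_1\overline{\hat u_2}+\hat u_1\overline{Z_2}.$$

The quantity to be estimated is a constant times $\int U$, the integral being over $t,k,y_1',y_2'$.

For $0<\lambda\le1$, multiply this identity by $-ih\Omega/(\Omega^2+\lambda^2)$. The multiplier and its first derivatives in $t,y_1',y_2'$ are $\lesssim h\lambda^{-2}$. Integration by parts gives

$$\Big|\int\frac{\Omega^2}{\Omega^2+\lambda^2}\,U\Big|\lesssim K^C\varepsilon\lambda^{-2}.$$

The complementary factor $\lambda^2/(\Omega^2+\lambda^2)$ is at most $\lambda+\mathbf 1_{|\Omega|\le\sqrt\lambda}$. By (2.3) for $N_2$, or its analogue for affine functions of $v$, its integral in either $y_1'$ or $y_2'$ is $\lesssim K\lambda^{a/2}$. Schur's test bounds its contribution by $K^C\lambda^{a/2}$. Choose $\lambda=\varepsilon^{1/3}$. ∎

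We call $A$ a *separated set* if

$$A=\{(t,z,\zeta):|\xi-\xi_*(t,x)|\le d/K,\ |\eta-\eta_*(t,v)|\le d/K\}$$

for some measurable functions $\xi_*,\eta_*$ bounded by $3+d$.

**Proposition 5.2.** *For $0<\vartheta\le1$,*

$$\int_I\|g_h\|_{\rm op}^2\,dt\lesssim\vartheta+K^{-2}+\vartheta^{-2}\sup_{A\text{ separated}}\mu_h(A).$$

*Proof.* The map $X\mapsto(\varphi_\xi(hD_x)X)(x)$ is an isometry from $L^2(dx)$ into $L^2(dx\,d\xi)$, and likewise in $v$. Hence $\|g_h\|_{\rm op}\le\|W\|_{\rm op}+O(K^Ch)$.

Partition $\mathbb R^d$ into cubes of side $1/K$. Call a cube $\mathcal Q$ *heavy at $(t,x)$* if $\int_{\mathcal Q}G_{t,x}(\xi,\xi)\,d\xi>\vartheta$, and *light* otherwise. Define heavy cubes at $(t,v)$ in the same way using $G'$. By Lemma 4.1(b), there are $\lesssim1/\vartheta$ heavy cubes at each point. Split $W=W_1+W_2+W_3$ according to three cases: $\xi$ is light; $\xi$ is heavy and $\eta$ is light; both are heavy.

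For fixed $(t,x)$, the squared operator norm of $W_1(x,\cdot\,;\cdot)$ is the norm of $G_{t,x}$ restricted to the light cubes. We have $|G(\xi,\xi')|^2\le G(\xi,\xi)G(\xi',\xi')$, and each cube has boundedly many cubes within distance $3/K$. The part with $|\xi-\xi'|<3/K$ therefore has norm $\lesssim\vartheta$. Consequently

$$\|W_1\|_{\rm op}^2\le\int\|W_1(x,\cdot\,;\cdot)\|_{\rm op}^2\,dx\lesssim\vartheta+\int\|G_{t,x}\mathbf 1_{|\xi-\xi'|\ge3/K}\|_{L^2(d\xi\,d\xi')}\,dx.$$

By Lemma 5.1, the time integral is $\lesssim\vartheta+K^{-2}$. The same argument with $G'$ applies to $W_2$, since restricting rows does not increase the operator norm.

Finally, enumerate the heavy cubes at each point. This covers the set where $W_3\ne0$ by $\lesssim\vartheta^{-2}$ separated sets. Bound $\|W_3\|_{\rm op}$ by the $L^2$ norm of $W_3$. ∎

## 6. Transport cannot maintain separated frequencies

We use Serre's inequality [22, Theorem 2.3] in the following form. If $T$ is a bounded, compactly supported, symmetric positive semidefinite $n\times n$ matrix field on $\mathbb R^n$, with row-wise divergence in $L^1$, then

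$$\int(\det T)^{1/(n-1)}\le C_n\|\operatorname{Div}T\|_{L^1}^{n/(n-1)}.\tag{6.1}$$

**Proposition 6.1.** *Every separated set satisfies $\mu_h(A)\lesssim K^{-c}$.*

*Proof.* Let $m=\mu_h(A)$, and assume $m>0$. Write $X\lessapprox Y$ if $X\lesssim m^{-C}Y$, and write $\tilde O(Y)$ for a quantity whose modulus is $\lessapprox Y$. A positive number $X$ is *large* if $1\lessapprox X$, and a set is large if its measure is.

We must show that some power $K^{-c}$ is large. We may therefore assume at each step that a given power $K^{-c}$ is smaller than a given large number, since otherwise the proof is complete. Put

$$\varrho=K^{-1/(2d+2)},\qquad\nu(t,x,v)=\int\mathbf 1_A\,\mu_h\,d\zeta.$$

Then $0\le\nu\lesssim1$ and $\int\nu=m$.

**Step 1. The transport directions are nearly dependent.** Fix an index $i$. Let

$$p=\big(1,\ v,\ -(\nabla\bar E^\top\eta)_i\big)\in\mathbb R^{d+2}$$

be the coefficients of $H$ in the variables $(t,x,\xi_i)$. Let $T(t,x,\xi_i)$ be the integral of $(p\otimes p)\mu_h$ over the other variables. Then $\operatorname{Div}T$ is the corresponding integral of $(Hp)\mu_h+p\,H\mu_h$. By Lemma 4.1, $\|T\|_{L^1}+\|\operatorname{Div}T\|_{L^1}\lesssim1$.

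Average $T$ over translations in $\xi_i$ of length at most $2d/K$. This preserves both bounds. For $|\xi_i-\xi_{*,i}(t,x)|\le d/K$, the averaged matrix dominates $(K/4d)\,T_*$, where

$$T_*(t,x)=\iint(p\otimes p)\,\mathbf 1_A\,\mu_h\,dv\,d\zeta.$$

Apply (6.1) with $n=d+2$, after multiplying by a cutoff in $x$ that equals one on a period cell. We obtain

$$K^{-1}K^{\frac{d+2}{d+1}}\iint(\det T_*)^{1/(d+1)}\,dt\,dx\lesssim1.$$

Since $T_*$ is bounded, $\iint\det T_*\lesssim\varrho^2$.

Replacing $\eta$ by $\eta_*(t,v)$ in $p$ changes $T_*$ by $O(1/K)$. Define $\Delta\in\mathbb R^d$ by

$$\Delta_i(t,v_0,\dots,v_{d+1})=\det\big[(1,v_j,\eta_{*,i}(t,v_j))\big]_{j=0}^{d+1}.$$

The integral form of the Cauchy–Binet formula, summed over $i$, gives

$$\int|\nabla\bar E^\top\Delta|^2\prod_{j=0}^{d+1}\big(\nu(t,x,v_j)\,dv_j\big)\,dx\,dt\lesssim\varrho^2.\tag{6.2}$$

Repeat the argument in the variables $(t,v,\eta_i)$, with $p=(1,E,-\xi_i)$. Now $Hp$ contains $\partial_tE+\nabla E\,v$. This is bounded in $L^1$ on the relevant velocities, so $\|(Hp)\mu_h\|_{L^1}\lesssim1$ by Lemma 4.1(b). At the end, replace $\xi$ by $\xi_*$ and $E$ by $\bar E$, which changes the integral of the determinant by $O(K^{-1}+\kappa)$. With

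$$\Delta_i'=\det\big[(1,\bar E(t,x_j),\xi_{*,i}(t,x_j))\big]_{j=0}^{d+1},$$

we obtain

$$\int|\Delta'|^2\prod_{j=0}^{d+1}\big(\nu(t,x_j,v)\,dx_j\big)\,dv\,dt\lesssim\varrho^2.\tag{6.3}$$

**Step 2. The frequencies are nearly affine.** By Hölder's inequality, the measure in (6.2) has total mass $\gtrsim m^{d+2}$. Its density is bounded.

Let $\mathcal D=\det[(1,v_j)]_{j=1}^{d+1}$. If $|\mathcal D|\le\lambda$, then one row lies within $\lambda^{1/(d+1)}$ of a hyperplane containing the preceding rows. Hence $\{|\mathcal D|\le\lambda\}$ has measure $\lesssim\lambda^{a/(d+1)}$. Similarly, $\{|\det\nabla\bar E|\le\lambda\}$ has measure $\lesssim\lambda^a$. Take $\lambda$ to be a small multiple of a high power of $m$, and apply Chebyshev's inequality to (6.2). On at least half of the mass, $|\mathcal D|$ is then large and $|\Delta|\lessapprox\varrho$.

Expanding the determinant gives

$$\Delta=\pm\mathcal D\,\big(\eta_*(t,v_0)-\alpha-Bv_0\big),$$

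where $\alpha+Bv$ interpolates $\eta_*(t,\cdot)$ at $v_1,\dots,v_{d+1}$, and $|\alpha|+|B|\lesssim1/|\mathcal D|$. By Fubini's theorem, we can fix these $d+1$ points so that

$$\eta_*(t,v)=\alpha(t)+B(t)v+\tilde O(\varrho)$$

on a set of large $\nu$-mass. At the times when $|\mathcal D|\le\lambda$, we set the coefficients to zero.

Restrict $\nu$ to this set, which preserves (6.3). Repeat the argument with $\bar E(t,x_j)$ in place of $v_j$, using (2.3) for $N_2$. We obtain measurable functions $\alpha,B,\gamma,\Gamma$ of $t$, all of size $\lessapprox1$, such that

$$\eta=\alpha+Bv+\tilde O(\varrho),\qquad\xi=\gamma+\Gamma\bar E(t,x)+\tilde O(\varrho)\tag{6.4}$$

on a set of large $\mu_h$-mass.

**Step 3. Comparison of two times.** Let $\bar H$ be $H$ with $E$ replaced by $\bar E$, and let $\Phi_{t,t'}$ be its volume-preserving flow. Let $\tilde\mu$ be a mollification of $\mu_h$ in $y=(z,\zeta)$ at scale $\varrho$. We have

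$$\bar H\mu_h=H\mu_h-\nabla_v\cdot\big((E-\bar E)\mu_h\big).$$

The coefficients of $\bar H$ are Lipschitz on bounded sets, so a formula of the form (4.2) bounds the mollification commutator in $L^1$. Therefore

$$\|\bar H\tilde\mu\|_{L^1}\lesssim1+\kappa/\varrho\lesssim1,\qquad\int\tilde\mu\,d\zeta\lesssim1.$$

After enlarging its constants, (6.4) holds on a set of large $\tilde\mu$-mass.

*Claim.* Let $s$ be a negative power of $K$, and let $\Sigma_t$ be the time sections of a set of large $\tilde\mu$-mass. Then there is a large set of times $t$ with the following properties:

- $\tilde\mu_t(\Sigma_t)$ is large.
- There are a time $t'$ with $s\lessapprox|t'-t|\le s$ and a large set of points $x$ such that, for each such $x$ and a large set of $v$, some $y=(x,v,\zeta)\in\Sigma_t\cap\operatorname{supp}\tilde\mu_t$ satisfies $\Phi_{t,t'}y\in\Sigma_{t'}$.

To prove this, let $n_0=\int\tilde\mu_t(\Sigma_t)\,dt$. Fix $t_*\in I$, and partition $I$ into equal intervals $J$ of length between $s/2$ and $s$. Put

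$$n(t,y)=\tilde\mu(t,\Phi_{t_*,t}y),\qquad n_J(y)=\inf_{t\in J}n(t,y),\qquad\ell_J(y)=|\{t\in J:\Phi_{t_*,t}y\in\Sigma_t\}|.$$

Since $\|\partial_tn\|_{L^1}\lesssim1$, we have $\sum_J\int_J\int(n-n_J)\,dy\,dt\lesssim s$. We may assume that this is at most $n_0/2$. Then

$$\sum_J\int n_J\ell_J\,dy\ge\frac{n_0}2,\qquad\sum_J\int n_J\,dy\lesssim\frac1s.$$

The Cauchy–Schwarz inequality gives $\sum_J\int n_J\ell_J^2\,dy\gtrsim n_0^2s$. Consequently

$$\iint_{|t-t'|\le s}\tilde\mu_t\{y\in\Sigma_t:\Phi_{t,t'}y\in\Sigma_{t'}\}\,dt\,dt'\gtrsim n_0^2s.$$

The integrand is bounded. So, for a set of $t$ of measure $\gtrsim n_0^2$, there is a $t'$ with $|t-t'|\gtrsim n_0^2s$ at which the integrand is $\gtrsim n_0^2$. The bound $\int\tilde\mu\,d\zeta\lesssim1$ and Fubini's theorem prove the claim.

**Step 4. Differentiation of the affine relations.** Write $\tau=t'-t$. A prime denotes the value at $t'$, and a dot denotes a difference quotient, as in $\dot B=(B'-B)/\tau$. Along the flow,

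$$\begin{aligned}
v'&=v+\tau\bar E+O(\tau^2),&\bar E'&=\bar E+\tau(\partial_t\bar E+\nabla\bar E\,v)+O(\tau^2),\\
\eta'&=\eta-\tau\xi+O(\tau^2),&\xi'&=\xi-\tau\nabla\bar E^\top\eta+O(\tau^2).
\end{aligned}$$

Apply the claim to (6.4) with $s=s_1:=\varrho^{1/2}$. Subtract the relations for $\eta$ at the two times and divide by $\tau$:

$$\dot\alpha+\dot Bv+B'\bar E+\gamma+\Gamma\bar E=\tilde O(s_1).\tag{6.5}$$

The left side is affine in $v$, and the bound holds for a large set of $v$. Hence $\dot B=\tilde O(s_1)$. It follows that

$$\dot\alpha+\gamma+(B+\Gamma)\bar E=\tilde O(s_1)$$

for a large set of $x$. Applying (2.4) for $N_2$ to each row gives $\Gamma=-B+\tilde O(s_1)$. Therefore

$$\eta=\alpha+Bv+\tilde O(s_1),\qquad\xi=\gamma-B\bar E+\tilde O(s_1)\tag{6.6}$$

on a set of large $\tilde\mu$-mass.

Apply the claim again, now to (6.6) with $s=s_2:=s_1^{1/2}$. As in (6.5), the relation for $\eta$ gives $\dot B=\tilde O(s_2)$. The relation for $\xi$ gives

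$$\dot\gamma-\dot B\bar E-B'(\partial_t\bar E+\nabla\bar E\,v)+\nabla\bar E^\top(\alpha+Bv)=\tilde O(s_2).$$

We may drop $\dot B\bar E$ and replace $B'$ by $B$. For a large set of $x$, both coefficients of this affine function of $v$ are $\tilde O(s_2)$. This means that

$$N_3(t,x)(B,\alpha,\dot\gamma)=\tilde O(s_2).$$

By (2.4), $|B|+|\alpha|\lessapprox s_2$ at all the times supplied by the claim.

By (6.6), we conclude that $|\eta|\lessapprox s_2$ on a set of large $\tilde\mu$-mass. On the other hand, Lemma 4.2 gives $\tilde\mu\{|\eta|\le\lambda\}\lesssim\lambda+\varrho$. Hence $s_2=K^{-1/(8d+8)}$ is large, as required. ∎

## 7. Summation over scales

*Proof of Theorem 3.1.* Propositions 5.2 and 6.1, with $\vartheta$ a small negative power of $K$, give

$$\int_I\|g_h\|_{\rm op}^2\,dt\lesssim K^{-2c_1}$$

for every $h$, with $c_1=c_1(d,a)>0$. By Lemma 4.1(c), at most $O(K^{c_1})$ scales satisfy $\operatorname{ess\,sup}_t\|g_h\|^2>K^{-c_1}$. We sum the last estimate over these scales and use $\|g_h\|_{\rm op}\le\|g_h\|$ for the others. This yields

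$$\int_I\sup_h\|g_h\|_{\rm op}^2\,dt\lesssim K^{-c_1}.\tag{7.1}$$

Let $\Pi_h^x=\mathbf 1_{1/K\le h|D_x|\le2}$, define $\Pi_h^v$ likewise, and put $\Pi_h=\Pi_h^x\Pi_h^v$. Each frequency lies in the range of $O(\log K)$ of the projections $\Pi^x_h$, and similarly in $v$. For unit vectors $X(x)$ and $V(v)$,

$$\Big|\sum_h\langle\Pi_hg_h,X\otimes V\rangle\Big|\le\sum_h\|g_h\|_{\rm op}\|\Pi_h^xX\|_{L^2}\|\Pi_h^vV\|_{L^2}\lesssim\log K\,\sup_h\|g_h\|_{\rm op}.\tag{7.2}$$

The remaining frequencies lie near $\xi=0$ or $\eta=0$. Plancherel's theorem and Lemmas 4.1(a) and 4.2 give

$$\int_I\Big\|\sum_h(1-\Pi_h)g_h\Big\|^2dt\lesssim\mu\{\min(|\xi|,|\eta|)\le2/K\}+K^Ch_0^2\lesssim K^{-a/8}.\tag{7.3}$$

By (7.1)–(7.3), the function $g^\sharp=\sum_hg_h$ satisfies $\int_I\|g^\sharp\|_{\rm op}^2dt\lesssim K^{-c}$. Finally, $Q_\Lambda g=Q_\Lambda g^\sharp$ and $\|Q_\Lambda g^\sharp\|_{\rm op}\le2\|g^\sharp\|_{\rm op}$. ∎

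## 8. The Vlasov–Poisson system

### 8.1. An estimate in terms of rank and weak distance

We consider weak solutions on $[0,T]$, with a residual $R$, of

$$\mathcal L_Ef=R,\qquad E=\pm\nabla\Delta^{-1}(\rho-\langle\rho\rangle),\qquad\rho=\int f\,dv,\qquad f(0)=f_0.\tag{8.1}$$

Here $\langle\rho\rangle$ is the spatial mean, and both signs are allowed. With $w(v)=(1+|v|^2)^{(d+1)/2}$, assume

$$|f|\le Mw^{-2},\qquad\|wR\|_{L^2}\le M.\tag{8.2}$$

No derivative of $f$ is controlled.

Let $\bar f$ be a reference solution with zero residual, satisfying (8.2) and $\sup_t\|\bar f\|_{H^1}\le M$. Denote its density by $\bar\rho$. Assume that its field $\bar E$ has $C^2([0,T]\times\mathbb T^d)$ norm at most $M$ and is nondegenerate on $I\subset(0,T)$. Define

$$\delta=\|w(f_0-\bar f_0)\|_{H^{-1}}+\int_0^T\|wR\|_{H^{-1}}\,dt.$$

**Theorem 8.1.** *Let $J\subset I$ be a compact interval, and let $\theta\in C_c^\infty(\mathbb R_v^d)$ satisfy $0\le\theta\le1$. Then*

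$$\int_J\|\theta(f-\bar f)\|_{\rm op}^2\,dt\le C\delta^c,\tag{8.3}$$

*and, for every $r\ge1$,*

$$\int_J\|\theta(f-\bar f)\|^2\,dt\le\int_Je_r(f)^2\,dt+Cr\delta^c.\tag{8.4}$$

*Here $c=c(d,a)>0$, and $C$ depends only on $d,a,M,T,I,J,\theta$.*

*Proof.* We first propagate the weak distance. The function $u=w(f-\bar f)$ satisfies

$$\mathcal L_{\bar E}u=\frac{\bar E\cdot\nabla w}{w}\,u-w\nabla_v\cdot\big((E-\bar E)f\big)+wR.$$

The flow of $(v,\bar E)$ is volume preserving and bi-Lipschitz. It therefore acts boundedly on $H^1$, and by duality on $H^{-1}$. Since $1/w\in H^1(\mathbb R^d)$,

$$\|E-\bar E\|_{L_x^2}\lesssim\|\rho-\bar\rho\|_{H_x^{-1}}\lesssim\|u\|_{H^{-1}}.$$

By (8.2), the first two terms on the right of the equation thus have $H^{-1}$ norm $\lesssim\|u\|_{H^{-1}}$. Duhamel's formula and Gronwall's inequality give

$$\sup_t\|w(f-\bar f)\|_{H^{-1}}\lesssim\delta.\tag{8.5}$$

We may now assume $0<\delta\le1$.

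Next we estimate the field. Choose an open interval $I'$ with $J\Subset I'\Subset I$. We use the averaging lemma of [6]: if $F,F_0,F_1\in L^2$ and

$$(\partial_t+v\cdot\nabla_x)F=F_0+\nabla_v\cdot F_1,$$

then the average of $F$ against a fixed function in $C_c^\infty(\mathbb R^d_v)$ is bounded in $H^{1/4}_{t,x}$ by a constant times the sum of the three $L^2$ norms.

Cut $f$ off in time, and decompose it by a smooth partition of unity in $v$ made of translates by $n\in\mathbb Z^d$. For the $n$th piece, the three norms are $\lesssim(1+|n|)^{-d-1}$. The Galilean change $(x,v)\mapsto(x+nt,v+n)$ preserves the $L^2_tH^{1/4}_x$ norm of the average, so the constant in that bound is independent of $n$. Summation gives $\|\rho\|_{L^2(I';H^{1/4})}\lesssim1$, and likewise for $\bar\rho$.

Interpolation with (8.5) yields $\|\rho-\bar\rho\|_{L^2(I'\times\mathbb T^d)}\lesssim\delta^{1/5}$. The densities are bounded, so elliptic regularity gives

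$$\|E-\bar E\|_{L^2(I';W^{1,4})}\lesssim\delta^{1/10}.$$

Moreover, $E$ and $j=\int vf\,dv$ are bounded. The identity $\partial_t\rho=-\nabla\cdot j+\int R\,dv$ then bounds $\partial_tE$ in $L^2$.

Apply Theorem 3.1 on $I'$ to $\theta f$, multiplied by a time cutoff equal to one on $J$. With $\Lambda=\delta^{-1/2}$, we obtain

$$\int_J\|Q_\Lambda(\theta f)\|_{\rm op}^2\,dt\lesssim\delta^c.$$

By (8.5) and the $H^1$ bound on $\bar f$,

$$\|\theta(f-\bar f)-Q_\Lambda(\theta f)\|\le\|P_\Lambda(\theta(f-\bar f))\|+\|Q_\Lambda(\theta\bar f)\|\lesssim\Lambda\delta+\Lambda^{-1}=2\delta^{1/2}.$$

This proves (8.3). Inequality (8.4) follows from (2.2) and $e_r(\theta f)\le e_r(f)$. ∎

### 8.2. Lower bounds for every low-rank method

**Corollary 8.2.** *Suppose $R=0$ and $|J|>0$. For every $\epsilon>0$ there is a constant $C_\epsilon$, independent of $f$ and $r$, such that*

$$\frac1{|J|}\int_Je_r(f(t))^2\,dt\ge\|f_0-\bar f_0\|^2-\epsilon-C_\epsilon\,r\,\delta^c.$$

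*Proof.* Bounded $L^2$ solutions of transport by these divergence-free Sobolev fields conserve the $L^2$ norm [7]. We have

$$\|f-\bar f\|^2=\|f\|^2-\|\bar f\|^2-2\langle f-\bar f,\bar f\rangle,$$

and the last term is $O(\delta)$ by (8.5). Hence $\|f(t)-\bar f(t)\|^2=\|f_0-\bar f_0\|^2+O(\delta)$. By (8.2), we can choose $\theta$ so that it removes at most $\epsilon$ from this squared norm. Now apply (8.4). ∎

A perturbation with fine structure can be of order one in $L^2$ while $\delta$ is small. Whatever that structure is, essentially all of the perturbation remains in the error until the rank reaches a negative power of $\delta$.

The leading singular values give no warning of this. By (8.3) and Weyl's inequality, the singular values of $\theta f$ and $\theta\bar f$ are uniformly close, in mean square over time. This is consistent with the observation in [9, Section 2] that the required rank depends on whether one measures the distribution or the field.

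**Example 8.3 (Standard benchmarks).** Let $d=1$ and

$$\bar f_0=(1+b\cos x)F(v),\qquad0<b<1,$$

where $F\ge0$ is an even Schwartz function with integral one. This includes the usual Landau damping and two-stream profiles.

At $t=0$ we have $\partial_x\bar E=\pm b\cos x$ and $\partial_t\bar E=0$. The current equation $\partial_t\bar j=-\partial_x\int v^2\bar f\,dv+\bar\rho\bar E$ shows that $\partial_t^2\bar E(0,\cdot)$ is $-\frac12b^2\sin2x$ plus a multiple of $\sin x$. The proof of Lemma 2.2 therefore applies at $t_0=0$ with the smooth function $\partial_t\bar E/t$ in place of $\partial_t\bar E$. It follows that $\bar E$ is nondegenerate on $(t_1,t_2)$ for all sufficiently small $0<t_1<t_2$.

Take $f_0=(1+q)\bar f_0$, with any smooth $q(x,v)$ satisfying $|q|\le1$. In one dimension the field is bounded by the mass, so (8.2) holds uniformly in $q$. Corollary 8.2 applies to all such $q$.

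For $q=\cos\Lambda v$, the datum has rank one, $\delta\lesssim1/\Lambda$, and $\|f_0-\bar f_0\|^2\to\frac12\|\bar f_0\|^2$. Under free streaming its rank never exceeds three. Under the Vlasov–Poisson flow, a root-mean-square error below $\frac12\|\bar f_0\|$ on $J$ requires rank $\gtrsim\Lambda^c$.

### 8.3. A mesh-robust error bound from weak consistency

Inequality (8.4) can also be read as an error estimate. Let $f$ be any numerical trajectory of rank at most $r$, and let $R$ be its full residual in (8.1). If (8.2) holds, then

$$\int_J\|\theta(f-\bar f)\|^2\,dt\le Cr\Big(\|w(f_0-\bar f_0)\|_{H^{-1}}+\int_0^T\|wR\|_{H^{-1}}\,dt\Big)^c.$$

The constant involves no mesh size, no lower bound on singular values and no Sobolev norm of the numerical solution. The residual need only be bounded in $L^2$. Condition (8.2) is a hypothesis here, and we do not verify it for a particular scheme.

## 9. Conclusions

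In a nondegenerate force field, a bounded solution of the Vlasov equation can remain of low rank on a time interval only if it is resolved by a grid of size polynomial in that rank. Energy localization, which suffices for the mesh-robust estimates of [15], is thus necessary, in a time-averaged form, for algebraic low-rank approximability. The low-rank filaments of free streaming come from separated first integrals, and they do not survive in a nondegenerate self-consistent field.

The exponent $c$ produced by the proof is small, and we have not determined its optimal value. The results therefore leave room for polynomial savings over a full grid. They also leave room for accurate moments at small rank.

We make no assertion about the infinite-time behaviour of a particular nonlinear solution. In the Landau damping regime of [20], the field tends to zero, so nondegeneracy is not uniform in time. On any sequence of time windows where the field is uniformly nondegenerate, Corollary 3.2 shows that transferring a fixed amount of $L^2$ mass, at bounded velocities, to ever finer scales forces the rank to diverge.

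## Appendix A. The commutator with a rough field

Fix $t$ and $\zeta$, and put $\tilde E=E-\bar E$. We prove the estimate used in Lemma 4.1:

$$\sum_h\big\|[\tilde E\cdot\nabla_v,m_\zeta(hD)]g\big\|^2\lesssim K^C\|\nabla\tilde E\|_{L^4}^2.\tag{A.1}$$

Choose a smooth $\tilde\psi$, supported in $1/8\le|\omega|\le8$ and equal to one on $1/4\le|\omega|\le4$. Write $g=\tilde g_h+g_h^\circ$, with $\tilde g_h=\tilde\psi(hD)g$.

*The comparable frequencies.* Apply (4.2) to $\tilde g_h$, and use

$$|\tilde E(x)-\tilde E(x-x')|^2\le|x'|^2\int_0^1|\nabla\tilde E(x-x'+sx')|^2\,ds.$$

The function $|z'||\nabla k_h(z')|$ is $\lesssim K^Ch^{-2d}(1+|z'|/h)^{-4d}$. By the Cauchy–Schwarz inequality and the change of variable $z\mapsto z-z'$, the squared norm of the commutator is

$$\lesssim K^C\int\mathcal M(|\nabla\tilde E|^2)(x)\,|\tilde g_h(z)|^2\,dz.$$

Sum over $h$. The bound (4.1) also holds for $\tilde g_h$, and $\mathcal M$ is bounded on $L^2$. This gives the right side of (A.1).

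*The other frequencies.* Since $m_\zeta(hD)g_h^\circ=0$, the commutator equals $-m_\zeta(hD)\nabla_v\cdot(\tilde Eg_h^\circ)$. Only frequencies of $\tilde E$ of size at least $1/(4h)$ contribute. Minkowski's inequality gives $\|g_h^\circ\|_{L_x^\infty L_v^2}\lesssim1$. The sum of the squared norms is therefore

$$\lesssim K^C\sum_hh^{-2}\|\mathbf 1_{|D_x|\ge1/(4h)}\tilde E\|_{L_x^2}^2\lesssim K^C\|\nabla\tilde E\|_{L_x^2}^2.$$

This proves (A.1). Integration in time gives the bound $K^C\kappa^2$. ∎
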